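\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}

\title{A Short Proof of the Saturation Bounds for the $3$-Uniform Loose $3$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The loose cycle $C_3^{(3)}$ consists of three triples that meet pairwise in three distinct single vertices. Its saturation number $\mathrm{sat}_3(n,C_3^{(3)})$ is the least number of edges in a maximal $C_3^{(3)}$-free $3$-uniform hypergraph on $n$ vertices. English, Kostochka and Zirlin showed that
\[
\left(\frac43+o(1)\right)n\leq \mathrm{sat}_3(n,C_3^{(3)})\leq \frac32n+O(1).
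\]
We give a short, self-contained proof of their theorem. Most of their case analysis is replaced by the fact that a connected graph on $t$ vertices has at least $t-1$ edges, applied to graphs attached to the vertices of largest degree.
\end{abstract}

\section{Introduction}

Fix a $k$-uniform hypergraph $F$. A $k$-uniform hypergraph is \emph{$F$-saturated} if it has no copy of $F$ and gains one whenever a new edge is added. The Tur\'an problem asks how many edges such a hypergraph on $n$ vertices can have. The \emph{saturation number} $\mathrm{sat}_k(n,F)$ measures how few it can have. Erd\H os, Hajnal and Moon~\cite{EHM} computed this number for complete graphs, and Bollob\'as~\cite{B} for complete hypergraphs. The general bound $\mathrm{sat}_k(n,F)=O(n^{k-1})$ is due to K\'aszonyi and Tuza~\cite{KT} for $k=2$ and to Pikhurko~\cite{P} for all $k$. Many further results are collected in~\cite{CFFS}.

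\subsection{Saturation for Cycles}

Cycles are difficult even in graphs. Ollmann~\cite{O} settled the case of $C_4$ and Chen~\cite{C} that of $C_5$, while F\"uredi and Kim~\cite{FK} gave close bounds for longer cycles of fixed length. For hypergraphs, much of the work concerns Hamiltonian cycles; see Ruci\'nski and \.Zak~\cite{RZ} for recent progress. The study of short loose cycles was begun by English, Kostochka and Zirlin~\cite{EKZ}, who considered the cycle $C_3^{(3)}$ with edges $\{1,2,3\}$, $\{3,4,5\}$ and $\{5,6,1\}$.

\subsection{Main Result}

We give a new proof of the main theorem of~\cite{EKZ}.

\begin{theorem}[English, Kostochka and Zirlin]\label{main}
As $n\to\infty$,
\[
\left(\frac43+o(1)\right)n\leq \mathrm{sat}_3(n,C_3^{(3)})\leq \frac32n+O(1).
\]
\end{theorem}

The only earlier proof that we know is the original one. Its lower bound uses ten exceptional sets and more than twenty-five lemmas and claims, many of them devoted to particular small degrees. Our proof has one exceptional set and does not treat the degrees one by one. The main change is that charge is shared over a whole connected component of an auxiliary graph, instead of being passed between adjacent vertices. We make no attempt to optimize the $o(1)$ term.

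We assume no result of~\cite{EKZ}, but we owe several ideas to that paper. The construction is theirs, apart from the handling of divisibility. So are the notions of links and good pairs, the plan of bringing all but $o(n)$ vertices to charge $4$, and the device of adding a triple that contains a distant vertex. The observations in our Lemma~\ref{basic} recur throughout their proofs. Our Lemma~\ref{hubs} does the work of their Lemmas 4.1, 4.6, 4.7 and part of 4.10, and our Claim~\ref{branch} is a variant of their Lemma 6.4 (numbering as in the arXiv version). The pigeonhole argument over scales in Lemma~\ref{hubs} is a standard one.

Section~\ref{upper} proves the upper bound, and Section~\ref{sketch} outlines the lower bound. Sections~\ref{prelim} and~\ref{demands} contain the lemmas, which are combined in Section~\ref{final}.

\subsection{Notation and Definitions}

A \emph{triangle} is a copy of $C_3^{(3)}$, and its \emph{core vertices} are its three vertices of degree $2$. We write $abc$ for the triple $\{a,b,c\}$. Two vertices are \emph{adjacent} if some edge contains both. The number of edges containing $v$ is $d(v)$, and the number containing both $u$ and $v$ is $d(uv)$.

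A \emph{$u,v$-link} consists of a \emph{first edge} $upc$ and a \emph{second edge} $cqv$, where $u,p,c,q,v$ are distinct. Its \emph{center} is $c$. The pair $uv$ is \emph{good} if a $u,v$-link exists, and \emph{bad} otherwise. A triple forms a triangle with two edges exactly when these edges form a link that joins two vertices of the triple and avoids the third.

A vertex $v$ of a triple $S$ is \emph{blocked in $S$} if every edge through $v$ contains another vertex of $S$.

\section{Upper Bound: A Construction}\label{upper}

\begin{construction}\label{constr}
Let $n\geq10$ and $m=\lfloor (n-2)/4\rfloor$. Take two vertices $x,y$, and split the other $n-2$ vertices into blocks $B_1,\dots,B_m$, with $|B_i|=4$ for $i<m$ and $4\leq |B_m|\leq7$. Choose distinct $a_i,b_i\in B_i$. The edges of $G_n$ are, for $1\leq i\leq m$, the triples
\[
xa_iv\quad (v\in B_i\setminus\{a_i\})\qquad\text{and}\qquad yb_iv\quad (v\in B_i\setminus\{b_i\}).
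\]
Thus $G_n$ has $2(n-2-m)=\frac32n+O(1)$ edges.
\end{construction}

\begin{theorem}\label{upperthm}
The hypergraph $G_n$ becomes $C_3^{(3)}$-saturated after the addition of at most $10$ edges. Hence $\mathrm{sat}_3(n,C_3^{(3)})\leq\frac32n+O(1)$.
\end{theorem}

\begin{proof}
Suppose $G_n$ has a triangle. Its core vertices are pairwise adjacent, so they include at most one of $x,y$, and the others lie in one block $B_i$. Each edge of the triangle therefore meets $B_i$, and so contains $\{x,a_i\}$ or $\{y,b_i\}$. Two of the three edges then share two vertices, a contradiction.

Now let $S$ be a non-edge that is not contained in $B_m\setminus\{a_m,b_m\}$. We find a link that joins two vertices of $S$ and avoids the third. By symmetry, either $x,y\in S$ or $y\notin S$.

\textbf{Case 1:} $x,y\in S$. Take a block $B_i$ disjoint from $S$ and $c\in B_i\setminus\{a_i,b_i\}$, and use the edges $xa_ic$ and $cb_iy$.

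\textbf{Case 2:} $y\notin S$ and $S$ meets at least two blocks. The pairs $b_iv$ form a spanning star of $B_i$, and $B_i\not\subseteq S$. So if $B_i$ meets $S$, then some edge $yb_iv$ has exactly one vertex in $S$. Use two such edges from different blocks.

\textbf{Case 3:} $S\subseteq B_i\cup\{x\}$ for some $i$. Write $a=a_i$ and $b=b_i$. The triple $S$ does not contain both $x$ and $a$, and it is not contained in $B_i\setminus\{a,b\}$. Hence there are $t\in\{x,a\}$ and distinct $c,c'\in B_i\setminus\{a,b\}$ such that $S$ is $tbc$, $tcc'$ or $bcc'$. Use the links $\{xac',ybc'\}$, $\{xab,ybc\}$ and $\{yba,xac\}$, respectively.

Thus a maximal triangle-free extension of $G_n$ has at most $\binom53=10$ new edges.
\end{proof}

\section{Lower Bound: Proof Sketch}\label{sketch}

From now on, $\ell$ is a fixed positive integer, $n$ is large in terms of $\ell$, and $G$ is a $C_3^{(3)}$-saturated $3$-uniform hypergraph on $n$ vertices. We may assume that $|E(G)|\leq2n$, so the degrees sum to at most $6n$. Each edge starts with charge $3$, and we want almost every vertex to collect charge $4$.

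We first choose a bounded set of \emph{hubs} such that almost every vertex is adjacent to a hub. The edges through a hub $h$ define a graph on the non-hubs. A component of this graph with $t\geq3$ vertices has at least $t-1\geq 2t/3$ edges, so it can pay $2$ to each of its vertices. A vertex in two such components therefore collects $4$. So does a vertex in one such component and two hubless edges, if each of those edges pays $1$.

Two difficulties remain. Components with a single edge need their own rule, which rests on Lemma~\ref{lonely}. Also, some vertices need $3$ from their component; we call them \emph{tight}. A component can afford this unless it is a tree in which at most two vertices are not tight. Such trees are dealt with in Lemma~\ref{pieces}.

\section{Lower Bound: Preliminary Lemmas}\label{prelim}

\begin{lemma}\label{basic}
The following hold in $G$.
\begin{enumerate}[label=(\alph*)]
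\item If $abc$ is an edge, then every $a,b$-link contains $c$. In particular, if also $d(ac)=d(bc)=1$, then $ab$ is bad.
\item If $S$ is a non-edge, then some link joins two vertices of $S$ and avoids the third. Neither of these two is blocked in $S$. In particular, a triple with two blocked vertices is an edge.
\item If $abv$ and $abw$ are distinct edges and an $a,w$-link avoids $v$, then its first edge is $abr$ for some $r\notin\{v,w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold because $G$ is triangle-free and saturated, and because each edge of a link contains exactly one of its two ends. In (c), the link contains $b$ by (a). If $b$ were not in the first edge, we would have an $a,b$-link avoiding $v$, contrary to (a).
\end{proof}

\subsection{Hubs and typical vertices}

\begin{lemma}\label{hubs}
There are disjoint sets $H,W\subseteq V(G)$, whose members we call \emph{hubs} and \emph{typical vertices} respectively, such that $|W|\geq(1-10/\ell)n$ and the following hold for all $h\in H$ and all $u,v\in W$, possibly equal.
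\begin{enumerate}[label=(\alph*)]
\item If $u\neq v$ and $uv$ is bad, then some hub adjacent to $v$ lies in an edge with exactly one of $u,v$.
\item If $hu$ and $hv$ are bad, then some edge avoiding $h$ contains $u$ and a hub adjacent to $v$.
\item The vertex $v$ is adjacent to a hub.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices as $v_1,\dots,v_n$ in order of non-increasing degree, so that $d(v_i)\leq6n/i$. Let $m_0=1$ and $m_{j+1}=50\ell^24^{m_j}$. The sets $\{v_i: m_j<i\leq m_{j+1}\}$ with $0\leq j<6\ell$ are disjoint, so one of them, say $U$, has degree sum at most $n/\ell$. For this $j$, put $m=m_j$ and $M=m_{j+1}$; both are bounded in terms of $\ell$. Let $H=\{v_1,\dots,v_m\}$.

Discard the vertices of $H\cup U$, the vertices adjacent to a vertex of $U$, and the vertices of degree more than $\ell$. These number at most $M+2n/\ell+6n/\ell\leq9n/\ell$. The \emph{type} of a remaining vertex $v$ records, for each hub $h$, whether $v$ is adjacent to $h$ and whether $hv$ is good. There are at most $4^m$ types. Discard every type that has at most $n/(\ell4^m)$ members, and let $W$ be what is left. Then $|W|\geq(1-10/\ell)n$.

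Call a vertex \emph{close} to $u$ if it equals $u$, is adjacent to $u$, or has a common neighbor with $u$ outside $H$. A vertex $u\in W$ has at most $2\ell$ neighbors, and those outside $H$ have degree at most $6n/M$. So the number of vertices close to $u$ is at most
\[
1+2\ell+2\ell\cdot\frac{12n}{M}\leq\frac{25\ell n}{M}=\frac{n}{2\ell4^m}.
\]
Given $u,v\in W$, we can therefore choose $v'\in W$ of the same type as $v$ and close to neither $u$ nor $v$. The center of any link from $u$ or $v$ to $v'$ is a hub. This hub is adjacent to $v'$, and hence to $v$.

For (a), the non-edge $uvv'$ yields a link that joins one of $u,v$ to $v'$ and avoids the other. Its center is the required hub. For (b), the pair $hv'$ is bad, so the non-edge $huv'$ yields a $u,v'$-link avoiding $h$. Its first edge is the required edge. For (c), take the center of a $v,v'$-link if there is one, and otherwise apply (a) to $v'$ and $v$.
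\end{proof}

\begin{corollary}\label{avoid}
Let $v$ be typical and let $h$ be a hub. Then some edge through $v$ avoids $h$. If $h$ is the only hub adjacent to $v$, then $hv$ is good.
\end{corollary}

\begin{proof}
If $hv$ is good, take the second edge of an $h,v$-link. Otherwise Lemma~\ref{hubs}(b) with $u=v$ gives an edge that avoids $h$ and contains $v$ and another hub.
\end{proof}

\subsection{Lonely edges and pieces}

An edge is \emph{plain} if it contains no hub. An edge $huv$ is \emph{lonely} if $h$ is a hub, $u$ and $v$ are typical, and $d(hu)=d(hv)=1$. We call $u$ and $v$ its \emph{ends}. A typical vertex is \emph{poor} if it is adjacent to exactly two hubs and every edge through it contains exactly one hub.

For a hub $h$, let $F_h$ be the graph on $V(G)\setminus H$ in which $uv$ is an edge when $huv$ is an edge of $G$ that is not lonely. A \emph{piece} is a component of some $F_h$ that has at least one edge. If $v$ lies in a piece $C$ of $F_h$, then no edge containing $h$ and $v$ is lonely. So for a non-hub $z$, we have $hvz\in E(G)$ if and only if $vz\in E(C)$.

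\begin{lemma}\label{lonely}
Let $guv$ be a lonely edge with hub $g$. Then $u$ is adjacent to a hub $h\neq g$. If $u$ is poor, then $u$ and $v$ lie in the same piece of $F_h$.
\end{lemma}

\begin{proof}
The pair $uv$ is bad by Lemma~\ref{basic}(a). By Lemma~\ref{hubs}(a), some hub $h$ adjacent to $u$ lies in an edge with exactly one of $u,v$. Since $guv$ is lonely, $h\neq g$.

Suppose $u$ is poor. If $huv$ is an edge, then it is not lonely by the choice of $h$, and we are done. Otherwise $d(uv)=1$, so $gu$ and $gv$ are bad by Lemma~\ref{basic}(a). By Lemma~\ref{hubs}(b), some edge avoiding $g$ contains $v$ and a hub adjacent to $u$. This edge has the form $hvr$. There is also an edge $hup$, and $p$ is not a hub because $u$ is poor. As $uv$ is bad, these two edges do not form a $u,v$-link, so $p=r$. Thus $u,p,v$ is a path in $F_h$.
\end{proof}

\section{Lower Bound: Demands and Tight Vertices}\label{demands}

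\subsection{Charge from outer edges}

An edge is \emph{outer} if it is plain, is lonely, or contains exactly two hubs. Every other edge through a non-hub corresponds to an edge of exactly one piece. Outer edges distribute their charge as follows.
\begin{itemize}
\item[(D1)] A plain edge gives $1$ to each of its vertices.
\item[(D2)] An edge with exactly two hubs gives $3$ to its third vertex.
\item[(D3)] A lonely edge with no poor end gives $3/2$ to each end. Any other lonely edge gives $2$ to a poor end and $1$ to the other end. If both ends are poor, the $2$ goes to the end of larger degree, with ties broken arbitrarily.
\end{itemize}
In particular, an outer edge gives at least $1$ to each of its non-hubs. Let $\omega(v)$ be the charge that $v$ receives from these rules, and let $\kappa(v)$ be the number of pieces containing $v$. When $\kappa(v)\geq1$, the \emph{demand} of $v$ is
\[
\delta(v)=\frac{\max\{0,\,4-\omega(v)\}}{\kappa(v)}\quad\text{if $v$ is typical},\qquad \delta(v)=0\quad\text{otherwise}.
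\]
A vertex of a piece is \emph{tight} if $\delta(v)>2$, and \emph{slack} otherwise.

\begin{lemma}\label{nopiece}
If $v$ is typical and $\kappa(v)=0$, then $\omega(v)\geq4$.
\end{lemma}

\begin{proof}
All edges through $v$ are outer. By Lemma~\ref{hubs}(c) and Corollary~\ref{avoid}, there are at least two of them, and one contains a hub. If one contains two hubs, then $\omega(v)\geq3+1$. Otherwise $v$ lies in a lonely edge, and by Lemma~\ref{lonely} it lies in two lonely edges with different hubs. Since $v$ is in no piece, the same lemma shows that these edges have no poor end. So each gives $3/2$ to $v$. As $v$ is not poor, it lies in a third edge, and $\omega(v)\geq4$.
\end{proof}

\begin{lemma}\label{tight}
Let $v$ lie in a piece $C$ of $F_h$. Then $\delta(v)\leq3$. If $v$ is tight and $C$ is a tree, then exactly one edge $f_v$ through $v$ avoids $h$, and one of the following holds.
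\begin{enumerate}[label=(\alph*)]
\item The edge $f_v$ is plain, and $h$ is the only hub adjacent to $v$.
\item The edge $f_v$ is lonely, both its ends are poor, and $v$ is a leaf of $C$ whose neighbor is the other end.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v$ is tight, so $\kappa(v)=1$ and $\omega(v)<2$. By Corollary~\ref{avoid}, some edge $f_v$ through $v$ avoids $h$. It is outer because $\kappa(v)=1$, so $\omega(v)\geq1$ and $\delta(v)\leq3$. Since $\omega(v)<2$, it is plain or lonely, and all other edges through $v$ come from $C$. If $f_v$ is plain, we have (a).

Let $f_v=guv$ be lonely with hub $g$, and let $C$ be a tree. Then $v$ is poor and receives less than $2$ from $f_v$. By (D3), $u$ is poor and $d(u)\geq d(v)$. Lemma~\ref{lonely} puts $u$ in $C$, so $f_v$ is also the only edge through $u$ that avoids $h$. Both $u$ and $v$ are blocked in $huv$, and hence $uv\in E(C)$. Suppose $v$ has a second neighbor $r$ in $C$. As $d(u)\geq d(v)$, the vertex $u$ has a second neighbor $p$ in $C$, and $p\neq r$ because $C$ is a tree. Then $hup$, $hvr$ and $guv$ form a triangle. This contradiction proves (b).
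\end{proof}

\subsection{Charge from pieces}

\begin{lemma}\label{pieces}
Every piece $C$ satisfies $\sum_{v\in V(C)}\delta(v)\leq3|E(C)|$.
\end{lemma}

The rest of this section proves Lemma~\ref{pieces}. Suppose it fails for a piece $C$ of $F_h$. As $C$ is connected and all demands are at most $3$, the graph $C$ is a tree and $\sum_{v\in V(C)}(3-\delta(v))<3$. This has three consequences:
\begin{itemize}
\item[(S1)] every vertex of $C$ has positive demand, and so is typical;
\item[(S2)] at most two vertices of $C$ are slack;
\item[(S3)] if a vertex of $C$ has demand at most $1$, then all other vertices of $C$ are tight.
\end{itemize}
Below, \emph{neighbor} and \emph{leaf} refer to the tree $C$. A \emph{branch vertex} is a vertex with at least three neighbors. For tight $v$, the edge $f_v$ is the one given by Lemma~\ref{tight}.

\begin{claim}\label{nonnbr}
Let $v$ be tight, and let $z\in f_v\setminus\{v\}$ be a vertex of $C$ that is not a neighbor of $v$. Then some $h,z$-link avoids $v$, and $z$ is slack.
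\end{claim}

\begin{proof}
The triple $hvz$ is a non-edge in which $v$ is blocked, so the link exists by Lemma~\ref{basic}(b). Its second edge and $f_v$ are two different edges through $z$ that avoid $h$. Hence $z$ is not tight.
\end{proof}

\begin{claim}\label{outside}
Let $v$ be tight, with a neighbor $u\notin f_v$. Then $f_v$ is plain and contains a slack neighbor $w$ of $u$, and some $h,w$-link avoids $v$.
\end{claim}

\begin{proof}
Alternative (a) of Lemma~\ref{tight} must hold, so Corollary~\ref{avoid} gives an $h,v$-link. Its second edge is $f_v$, and it contains $u$ by Lemma~\ref{basic}(a). So its first edge is $huw$ for some $w\in f_v\setminus\{v\}$. Thus $w$ is a neighbor of $u$. It is not a neighbor of $v$, since $C$ is a tree, so Claim~\ref{nonnbr} applies.
\end{proof}

\begin{claim}\label{twohubs}
No vertex of $C$ lies in an edge with two hubs. Consequently, $C$ has at least three vertices.
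\end{claim}

\begin{proof}
Suppose $u\in V(C)$ lies in such an edge. Then $\delta(u)\leq1$, so all other vertices of $C$ are tight by (S3). Let $v$ be a neighbor of $u$. Claim~\ref{outside} now forces $u\in f_v$. But $f_v$ is plain or lonely, so $\omega(u)\geq3+1$, contrary to (S1). Finally, if $C$ were a single edge $uv$, then $huv$ would be lonely.
\end{proof}

\begin{claim}\label{leaf}
If $v$ is tight and all its neighbors lie in $f_v$, then $v$ is a leaf.
\end{claim}

\begin{proof}
Otherwise the edges through $v$ are exactly $hvu$, $hvz$ and $f_v=vuz$, for some $u$ and $z$. Since $C$ is a tree, $huz$ is a non-edge. So some link joins two of $h,u,z$ and avoids the third. These two form an edge with $v$, so the link contains $v$ by Lemma~\ref{basic}(a). But each edge through $v$ contains two of $h,u,z$, while each edge of the link contains only one.
\end{proof}

\begin{claim}\label{branch}
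Every branch vertex is slack and is adjacent in $G$ to a hub other than $h$. Every tight vertex has a neighbor that is a branch vertex.
\end{claim}

\begin{proof}
Let $u$ be a branch vertex, and suppose $h$ is the only hub adjacent to $u$. Corollary~\ref{avoid} gives an $h,u$-link with edges $hpc$ and $cqu$. By Lemma~\ref{basic}(a), this link contains every neighbor of $u$, so these neighbors are exactly $p,c,q$. Then $u,p,c$ is a cycle in $C$, a contradiction. Hence $u$ is adjacent to a second hub. As $u$ is not a leaf, it is slack by Lemma~\ref{tight}.

Now let $v$ be tight. We find a path $v,u,w$ in $C$ and a link from $h$ or $u$ to $w$ that avoids $v$. If $v$ has a neighbor $u\notin f_v$, use Claim~\ref{outside}. Otherwise $v$ is a leaf by Claim~\ref{leaf}, and its neighbor $u$ lies in $f_v$. By Claim~\ref{twohubs}, $u$ has another neighbor $w$. If $w\in f_v$, use Claim~\ref{nonnbr}. If $w\notin f_v$, then $uvw$ is a non-edge in which $v$ is blocked, so some $u,w$-link avoids $v$.

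In each case, Lemma~\ref{basic}(c) gives an edge $hur$ with $r\notin\{v,w\}$. By Claim~\ref{twohubs}, $r$ is a third neighbor of $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pieces}]
By (S2) and Claim~\ref{twohubs}, $C$ has a tight vertex, and hence a branch vertex.

\textbf{Case 1:} for every tight $v$, all neighbors of $v$ lie in $f_v$. Let $u$ be a branch vertex. It is slack, so by (S2) it has two tight neighbors $v$ and $r$. They are leaves by Claim~\ref{leaf}, and every edge through either of them contains $u$. Thus both are blocked in $uvr$, so $uvr$ is an edge, necessarily $f_v$. Claim~\ref{nonnbr} then says that $r$ is slack, a contradiction.

\textbf{Case 2:} some tight $v$ has a neighbor $u\notin f_v$. By Claim~\ref{outside}, $f_v=vwz$ is plain, $w$ is a slack neighbor of $u$, and some $h,w$-link avoids $v$. By Lemma~\ref{basic}(c), the first edge of this link is $hur$ with $r\notin\{v,w\}$. Call its second edge $e$. Now $u$ is a branch vertex, with neighbors $v,w,r$, so $u$ and $w$ are the two slack vertices. By Claim~\ref{branch}, every other vertex of $C$ is a neighbor of $u$ or $w$, and hence is a leaf. In particular, $v$ and $r$ are tight leaves. Also $z\notin V(C)$, since otherwise Claim~\ref{nonnbr} would make $z$ a third slack vertex.

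We show that
\begin{equation}\label{extra}
uwz\in E(G).
\end{equation}
It suffices to find an edge $e'$ through $w$ that avoids $v$ and contains exactly one of $h,u$. Indeed, $e'$ must then contain $z$, or else $huv$, $vwz$ and $e'$ would form a triangle. And $e'\neq hwz$, because $z\notin V(C)$.

If $u\in e$, take $e'=e$. Otherwise $r\in e$, so $e=f_r$ and $w\in f_r$. Consider the non-edge $vrw$. The only edges through $v$ or $r$ that meet it in a single vertex are $huv$ and $hur$, and these two do not form a link. So the link given by Lemma~\ref{basic}(b) consists of one of them and an edge through $w$, which we take as $e'$. This proves~\eqref{extra}.

By Claim~\ref{outside} applied to $r$, the edge $f_r$ contains $u$ or $w$. Neither of these is poor, by~\eqref{extra}, so $f_r$ is plain by Lemma~\ref{tight}. Since $r\notin\{u,v,w,z\}$, the edges $vwz$, $uwz$ and $f_r$ are three distinct plain edges. If $w\in f_r$, then $\omega(w)\geq3$, so $\delta(w)\leq1$. If $u\in f_r$, then $u$ lies in two plain edges, and by Claim~\ref{branch} also in an edge with a hub other than $h$. Hence either $\omega(u)\geq3$, or $\omega(u)\geq2$ and $\kappa(u)\geq2$. In both situations $\delta(u)\leq1$. As $u$ and $w$ are both slack, this contradicts (S3).
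\end{proof}

\section{Lower Bound: Discharging and Final Proof}\label{final}

One rule remains to be added to (D1)--(D3).
\begin{itemize}
\item[(D4)] Each piece pools the charge of its edges and gives $\delta(v)$ to each of its vertices $v$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Theorem~\ref{upperthm}. For the lower bound, give charge $3$ to every edge of $G$ and apply (D1)--(D4). Each outer edge gives away exactly $3$, and by Lemma~\ref{pieces} no piece gives away more than it holds. A typical vertex $v$ in no piece receives at least $4$ by Lemma~\ref{nopiece}. Every other typical vertex $v$ receives $\omega(v)+\kappa(v)\delta(v)\geq4$. Therefore
\[
3|E(G)|\geq4|W|\geq4\left(1-\frac{10}{\ell}\right)n.
\]
This holds for every fixed $\ell$ once $n$ is large enough, so $\mathrm{sat}_3(n,C_3^{(3)})\geq\left(\frac43+o(1)\right)n$.
\end{proof}

\end{document}
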